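\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\dee}{\,\mathrm{d}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf{1}}
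\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Series of dilated singular functions]{An exact convergence criterion for series of dilated singular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 42A61, 11J83. Secondary: 11K60, 42A20}
\keywords{Series of dilated functions, three-series theorem, series of cosecants, Lambert series, small divisors}

\begin{abstract}
We determine when the series $\sum c_nf(nx)$ converges almost everywhere, for $1$-periodic functions $f$ with a monotone singularity of order $s>1/2$ at the integers. If $s\ne1$, $c_n\geqslant0$, and $f$ has mean zero when it is integrable, then the series converges almost everywhere or diverges almost everywhere according as $\sum_q\varphi(q)(\sum_{n:\,q\mid n}c_nn^{-s})^{1/s}$ is finite or infinite. The range of $s$ is optimal. For $s>1$ we obtain a criterion for arbitrary complex coefficients. For $s=1$ we show that the sufficient condition of Kac and Salem for series of cosecants is always necessary, and that every Lambert series with absolutely summable coefficients converges almost everywhere on the unit circle.
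\end{abstract}

\maketitle

\section{Introduction}

A celebrated theorem of Carleson \cite{Carleson} asserts that $\sum c_n\sin(2\pi nx)$ converges almost everywhere whenever $\sum|c_n|^2<\infty$. It is an old problem to decide for which coefficients the series
\begin{equation}\label{eq:series}
\sum_{n=1}^\infty c_nf(nx)
\end{equation}
converges almost everywhere when $f$ is some other function of period $1$. Nikishin \cite{Nikishin} showed that square summability is not enough for $f(x)=\operatorname{sgn}\sin(2\pi x)$. The memoir of Berkes and Weber \cite{BW} gives the history of the question.

For functions of bounded variation and mean zero, Aistleitner, Berkes and Seip \cite{ABS} proved that $\sum|c_n|^2(\log\log n)^\gamma<\infty$ suffices when $\gamma>4$, and Lewko and Radziwi\l\l\ \cite{LR} extended this to $\gamma>2$. Aistleitner, Berkes, Seip and Weber \cite{ABSW} obtained conditions of the same kind for functions modelled on
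\begin{equation}\label{eq:falpha}
\sum_{j=1}^\infty\frac{\sin(2\pi jx)}{j^\alpha}\qquad\text{and}\qquad\sum_{j=1}^\infty\frac{\cos(2\pi jx)}{j^\alpha}
\end{equation}
with $1/2<\alpha<1$. All of these conditions are sufficient but not necessary. As was noted in \cite[Section 2]{ABS}, Carleson's theorem and its direct consequences were the only precise criteria known.

The functions \eqref{eq:falpha} have size $|x|^{\alpha-1}$ near the origin, so they are not square integrable for $\alpha\le1/2$. Stronger singularities lead to the classical series with small divisors, such as the series of cosecants of Hardy and Littlewood \cite{HL}. For regular coefficients like $c_n=n^{-\sigma}$, these can be analysed with continued fractions; see Kruse \cite{Kruse}, Rivoal \cite{Rivoal} and Borda, Fr\"uhwirth and Hauke \cite{BFH}. For general $c_n\ge0$, Kac and Salem \cite{KS} proved that $\sum c_n/|\sin(\pi nx)|$ converges almost everywhere if
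\begin{equation}\label{eq:KS}
\sum_{n:\,c_n>0}c_n\log\Big(2+\frac1{c_n}\Big)<\infty.
\end{equation}
Necessary conditions for general coefficients are harder to come by. When $f(x)=|\sin(\pi x)|^{-s}$, deciding whether the \emph{terms} of \eqref{eq:series} tend to zero almost everywhere already amounts to Catlin's conjecture. This was proved by Koukoulopoulos and Maynard \cite{KM} as a consequence of the Duffin--Schaeffer conjecture \cite{DS}.

In this paper we give a necessary and sufficient condition for the almost everywhere convergence of \eqref{eq:series}, for singularities of every order greater than $1/2$.

\begin{dfn}[Monotone singularity]\label{dfn:sing}
Let $s>0$. A function $f$ has a \emph{monotone singularity of order $s$} if, for irrational $x$,
\[
f(x)=\gamma_+F(\{x\})+\gamma_-F(\{-x\})-m,
\]
where $\gamma_+,\gamma_-,m\in\C$, $(\gamma_+,\gamma_-)\ne(0,0)$, and $F:(0,1)\to[0,\infty)$ is a non-increasing function with $F(t)\asymp t^{-s}$ as $t\to0^+$.
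\end{dfn}

\begin{theorem}\label{thm:main}
Let $f$ have a monotone singularity of order $s>1/2$. If $s<1$, assume that $\int_0^1f=0$, and if $s=1$, assume that $\gamma_++\gamma_-=0$. Let $c_n\ge0$. Then the series \eqref{eq:series} converges almost everywhere if
\begin{equation}\label{eq:criterion}
\FS_s(c)\coloneqq\sum_{q=1}^\infty\phi(q)\bigg(\sum_{n:\,q\mid n}\frac{c_n}{n^s}\bigg)^{1/s}<\infty,
\end{equation}
and it diverges almost everywhere otherwise.

If $s=1$ and $\gamma_++\gamma_-\ne0$, the same dichotomy holds with \eqref{eq:KS} in place of \eqref{eq:criterion}.
\end{theorem}

No regularity is required of the coefficients, so the theorem also covers $\sum c_kf(n_kx)$ for any increasing sequence of positive integers $n_k$. If the functions $f(nx)$ were independent, the criterion would be $\sum c_n^{1/s}<\infty$. Condition \eqref{eq:criterion} agrees with this for $s=1$. It is strictly stronger for $s<1$ and strictly weaker for $s>1$. We prove this in Section \ref{sec:optimal}, where we also show that Theorem \ref{thm:main} fails for every $s\le1/2$.

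\begin{corollary}\label{cor:examples}
Let $c_n\ge0$.
\begin{enumerate}[label=(\alph*)]
\item The series $\sum c_n/|\sin(\pi nx)|$ converges almost everywhere if and only if \eqref{eq:KS} holds.
\item The series $\sum c_n\cot(\pi nx)$ converges almost everywhere if and only if $\sum c_n<\infty$. Consequently, every Lambert series $\sum a_nz^n/(1-z^n)$ with $\sum|a_n|<\infty$ converges at almost every point of the circle $|z|=1$.
\item If $0<\alpha<1/2$ and $f$ is either function in \eqref{eq:falpha}, then \eqref{eq:series} converges almost everywhere if and only if $\FS_{1-\alpha}(c)<\infty$.
\end{enumerate}
\end{corollary}

For $s>1$ we can also account for cancellation between the coefficients.

\begin{theorem}\label{thm:complex}
Let $s>1$ and $s'<s$, and let $f$ be a measurable function of period $1$ with
\[
f(x)=\gamma_+\{x\}^{-s}+\gamma_-\{-x\}^{-s}+O\big(\|x\|^{-s'}\big),
\]
where $\gamma_+,\gamma_-\in\C$ are not both zero. Let $c_n$ be arbitrary complex numbers. Then the series \eqref{eq:series} converges almost everywhere if
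\begin{equation}\label{eq:criterion-complex}
\sum_{q=1}^\infty\phi(q)\,\sup_{N\ge1}\bigg|\sum_{n\le N:\,q\mid n}\frac{c_n}{n^s}\bigg|^{1/s}<\infty,
\end{equation}
and it diverges almost everywhere otherwise.
\end{theorem}

\begin{rem*}
For $1/2<s\le1$ and complex coefficients, Theorem \ref{thm:main} settles unconditional convergence. By linearity, $\sum\theta_nc_nf(nx)$ converges almost everywhere for every bounded sequence $(\theta_n)$ if and only if $(|c_n|)$ satisfies the condition of that theorem. We do not obtain a criterion for conditional convergence in this range.
\end{rem*}

\subsection*{Notation}

We write $\lambda$ for Lebesgue measure and $|I|$ for the length of an interval $I$. The symbols $\{x\}$ and $\|x\|$ stand for the fractional part of $x$ and its distance to $\Z$, while $\|\cdot\|_1$ and $\|\cdot\|_2$ are the norms of $L^1[0,1]$ and $L^2[0,1]$. The variable $x$ is always irrational, $p$ is a prime, and $\phi$ is Euler's function. We put $\rho=1/s$ throughout, so that $s>1/2$ means $\rho<2$.

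Functions on $(0,1)$ or $(0,\infty)$ are extended by zero to $\R$. For $G:\R\to[0,\infty)$ we set
\[
P_qG(x)=\sum_{\substack{a\in\Z\\ \gcd(a,q)=1}}G\Big(x-\frac aq\Big).
\]
This function has period $1$, and $\int_0^1P_qG=\phi(q)\int_\R G$.

\section{Proof outline}\label{sec:outline}

The functions $f(nx)$ are dependent because they share singularities: a reduced fraction $a/q$ is a singular point of $f(nx)$ for every multiple $n$ of $q$. We therefore collect the terms by singular point. If $F$ vanishes outside $(0,1)$, then
\begin{equation}\label{eq:farey}
F(\{nx\})=\sum_{k\in\Z}F(nx-k)=\sum_{q:\,q\mid n}\ \sum_{\substack{a\in\Z\\ \gcd(a,q)=1}}F\Big(n\Big(x-\frac aq\Big)\Big).
\end{equation}
After this regrouping, an analogue of Kolmogorov's three-series theorem holds. It applies to the following class of functions.

\begin{dfn}\label{dfn:H}
For $s>0$ and $K\ge1$, let $\CH(s,K)$ be the set of non-increasing functions $F:(0,\infty)\to[0,\infty)$ that are integrable on $[1,\infty)$ and satisfy
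\[
F(vt)\le Kv^{-s}F(t)\qquad(t>0,\ v\ge1).
\]
The \emph{width} of $F$ at height $u>0$ is $w(F;u)=\lambda\{t>0:F(t)>u\}$.
\end{dfn}

This class is closed under finite sums, finite maxima, dilations, and multiplication by non-negative constants. If $t>w(F;u)$, then $F(t)\le u$, and so $F((Kv)^\rho t)\le u/v$ for $v\ge1$. Hence
\begin{equation}\label{eq:width}
w(F;u/v)\le(Kv)^\rho\,w(F;u)\qquad(u>0,\ v\ge1).
\end{equation}

\begin{theorem}\label{thm:general}
Let $s>1/2$ and $K\ge1$, and let $F_1,F_2,\ldots\in\CH(s,K)$ vanish on $[1,\infty)$. Let $m_n\in\C$, and let $\gamma_+,\gamma_-\in\C$ be not both zero. Put
\[
G_{q,N}(t)=\sum_{n\le N:\,q\mid n}F_n(nt),\qquad G_q=\lim_{N\to\infty}G_{q,N},\qquad
T_N=\sum_{q=1}^\infty\phi(q)\int_0^1\min\{1,G_{q,N}(t)\}\dee t,
\]
and consider the conditions
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $\sum_q\phi(q)\,w(G_q;1)<\infty$;
\item the sequence $(\gamma_++\gamma_-)T_N-\sum_{n\le N}m_n$ converges.
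\end{enumerate}
If both conditions hold, then the series
\begin{equation}\label{eq:general}
\sum_{n=1}^\infty\Big(\gamma_+F_n(\{nx\})+\gamma_-F_n(\{-nx\})-m_n\Big)
\end{equation}
converges almost everywhere. Otherwise it diverges almost everywhere.
\end{theorem}

For fixed $t>0$ only the terms with $n<1/t$ contribute to $G_q(t)$, so $G_q\in\CH(s,K)$. Conditions (I) and (II) correspond to Kolmogorov's series of tail probabilities and of truncated means. The series of truncated variances is not needed, because \eqref{eq:width} bounds it in terms of (I).

To prove Theorem \ref{thm:general}, we slice each $G_{q,N}$ horizontally. The slice at height $u$ counts the reduced fractions $a/q$ with $0<x-a/q<w(G_{q,N};u)$. Under (I), its mean is $O(u^{-\rho})$ for $u\le1$. If a count with mean $\Psi$ deviates from its mean by $O(\Psi^\beta)$, then the deviations are integrable over $0<u\le1$ provided that $\beta<s$. To reach every $s>1/2$ we thus need square-root cancellation, which comes from the following estimate.

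\begin{theorem}\label{thm:variance}
Let $\eps\in(0,1)$ and $H\ge1$, and let $\CQ\subset\N$ be finite. For each $q\in\CQ$, let $I_q$ be a bounded interval contained in $[-H|I_q|,H|I_q|]$, and put $\Psi=\sum_{q\in\CQ}\phi(q)|I_q|$. Then
\[
\bigg\|\sum_{q\in\CQ}P_q\un_{I_q}-\Psi\bigg\|_2^2\le\Psi+O_\eps\big(H^\eps\Psi^{1+\eps}\big).
\]
\end{theorem}

For intervals centred at the origin with $|I_q|\le1/q$, this is a theorem of Koukoulopoulos, Maynard and Yang \cite[Theorem 2]{KMY}, which sharpened a result of Aistleitner, Borda and Hauke \cite{ABH}. We deduce the general case from the bilinear estimates of \cite{KMY} by the argument used there. We need intervals that avoid the origin because they arise as differences of slices belonging to two values of $N$.

The convergence half of Theorem \ref{thm:general} uses Theorem \ref{thm:variance} for large $\Psi$. The divergence half also uses it for small $\Psi$, where it says that the points lying in two or more intervals have measure $O(\Psi^{1+\eps})$. A point that is close to one singularity is therefore usually far from all the others, so the contribution of that singularity is not cancelled.

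\section{Structure of the paper}

In Section \ref{sec:deduction} we deduce Theorem \ref{thm:main} and Corollary \ref{cor:examples} from Theorem \ref{thm:general}. In Section \ref{sec:reduction} we reduce Theorems \ref{thm:complex} and \ref{thm:general} to a maximal inequality (Proposition \ref{prop:maximal}) and a result that isolates one singularity (Proposition \ref{prop:isolate}). Both are derived from Theorem \ref{thm:variance} in Section \ref{sec:props}.

Section \ref{sec:overlap} contains the overlap estimates, and Section \ref{sec:variance} uses them to prove Theorem \ref{thm:variance}. The examples showing optimality are in Section \ref{sec:optimal}.

\section{Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:general}}\label{sec:deduction}

For a non-negative sequence $v=(v_n)$, let
\[
\Gamma(v)=\sum_{q=1}^\infty\phi(q)\bigg(\sum_{n:\,q\mid n}\frac{v_n}{\sqrt n}\bigg)^2=\sum_{k,n\ge1}v_kv_n\frac{\gcd(k,n)}{\sqrt{kn}}.
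\]
The first expression shows that $\Gamma^{1/2}$ is monotone and countably subadditive.

\begin{lemma}[Dyer--Harman \cite{DH}]\label{lem:DH}
For every $\eps>0$ and every finite set $\CA\subset\N$, we have $\Gamma(\un_\CA)\ll_\eps(\#\CA)^{1+\eps}$.
\end{lemma}

\begin{lemma}\label{lem:lr}
Let $v_n\ge0$.
\begin{enumerate}[label=(\alph*)]
\item If $\sum v_n^r<\infty$ for some $r\in(0,2)$, then $\Gamma(v)<\infty$.
\item If $\sum_q\phi(q)\sup_{n:\,q\mid n}v_n/n<\infty$, then $\sum v_n^r<\infty$ for every $r>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $v_n\le1$. The set $\CA_j=\{n:2^{-j-1}<v_n\le2^{-j}\}$ has $O(2^{jr})$ elements. For small $\eps$, Lemma \ref{lem:DH} gives
\[
\Gamma(v)^{1/2}\le\sum_{j\ge0}2^{-j}\Gamma(\un_{\CA_j})^{1/2}\ll\sum_{j\ge0}2^{-j+jr(1+\eps)/2}<\infty.
\]

(b) Let $\CA$ be a finite set on which $v_n\ge\tau>0$. Let $h_q$ be the largest value of $1/n$ over the multiples $n\in\CA$ of $q$, or $0$ if there are none. By hypothesis, $\sum_q\phi(q)h_q\ll1/\tau$. Since $\sum_{q:\,q\mid n}\phi(q)=n$, the Cauchy--Schwarz inequality yields
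\[
\#\CA=\sum_q\phi(q)\sum_{n\in\CA:\,q\mid n}\frac1n\le\sum_q\phi(q)h_q^{1/2}\sum_{n\in\CA:\,q\mid n}\frac1{\sqrt n}\ll\tau^{-1/2}\,\Gamma(\un_\CA)^{1/2}.
\]
By Lemma \ref{lem:DH}, we get $\#\{n:v_n\ge\tau\}\ll_\eps\tau^{-1/(1-\eps)}$ for each $\eps\in(0,1)$. The claim follows on summing over dyadic $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Implied constants in this proof may depend on $f$. There is $t_1\in(0,1)$ such that $F(t)\gg t^{-s}$ for $0<t\le t_1$, and $F(t)\ll t^{-s}$ for all $t>0$. Thus $F(vt)\ll v^{-s}F(t)$ when $t\le t_1$ and $v\ge1$. The same bound holds for $t>t_1$ by monotonicity, because then $F(vt)=0$ unless $v<1/t_1$. So $F\in\CH(s,K)$ for some $K$, and we may apply Theorem \ref{thm:general} with $F_n=c_nF$ and $m_n=c_nm$.

We first show that (I) is equivalent to \eqref{eq:criterion}. Put $B_q=\sum_{n:\,q\mid n}c_nn^{-s}$ and $\delta_q=w(G_q;1)$. Since $G_q(t)\ll B_qt^{-s}$, we have
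\begin{equation}\label{eq:width-B}
w(G_q;u)\ll(B_q/u)^\rho,
\end{equation}
so \eqref{eq:criterion} implies (I).

Conversely, assume (I). If $q\mid n$, then $G_q(t)\ge c_nF(nt)$, whence $\delta_q\gg\min\{1,c_n\}^\rho/n$. Lemma \ref{lem:lr}(b) now shows that
\begin{equation}\label{eq:c-lr}
\sum_nc_n^r<\infty\qquad\text{for every}\ r>\rho.
\end{equation}
If $\delta_q=0$, then $B_q=0$. Otherwise let $t=2\delta_q$, so that $G_q(t)\le1$. We have $(nt)^{-s}\ll F(nt)$ when $nt\le t_1$, and $(nt)^{-s}\ll(nt)^{-1/2}$ when $nt>t_1$. Therefore
\[
B_qt^{-s}\ll1+t^{-1/2}V_q,\qquad\text{where}\quad V_q=\sum_{n:\,q\mid n}\frac{c_n}{\sqrt n}.
\]
Raising this to the power $\rho<2$ gives $B_q^\rho\ll\delta_q+V_q^2$. Since $\sum_q\phi(q)V_q^2=\Gamma(c)$ is finite by \eqref{eq:c-lr} and Lemma \ref{lem:lr}(a), we obtain \eqref{eq:criterion}.

Note that $\FS_1(c)=\sum c_n$, so \eqref{eq:KS} also implies (I) when $s=1$. It remains to examine (II) under the assumption that (I) holds.

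\medskip
\noindent\emph{Case 1: $s<1$.} Here $m=(\gamma_++\gamma_-)\int F$, and $\sum_q\phi(q)\int G_{q,N}=\sum_{n\le N}c_n\int F$. The sequence in (II) is therefore $-(\gamma_++\gamma_-)$ times
\[
\sum_q\phi(q)\int_1^\infty w(G_{q,N};u)\dee u.
\]
This is non-decreasing in $N$, and it is bounded by \eqref{eq:width-B} because $\rho>1$. So (II) holds.

\medskip
\noindent\emph{Case 2: $s>1$.} The sequence $T_N=\sum_q\phi(q)\int_0^1w(G_{q,N};u)\dee u$ is non-decreasing, and it is bounded by \eqref{eq:width-B} because $\rho<1$. Also $\sum c_n<\infty$ by \eqref{eq:c-lr}. So (II) holds.

\medskip
\noindent\emph{Case 3: $s=1$.} Now $\sum c_n<\infty$, so (II) holds if $\gamma_++\gamma_-=0$. If $\gamma_++\gamma_-\ne0$, then (II) says that $T_\infty=\lim T_N$ is finite, and we must show that this is equivalent to \eqref{eq:KS}. In one direction, the subadditivity of $\min\{1,\cdot\}$ gives
\[
T_\infty\le\sum_n\int\min\{1,c_nF\}\ll\sum_{n:\,c_n>0}c_n\log(2+1/c_n).
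\]
For the other, let $g_n=\min\{c_nF,\sqrt{c_n}\}$ and $U_q(t)=\sum_{n:\,q\mid n}g_n(nt)$. Then $\|g_n\|_2\ll c_n^{3/4}$, and $\int g_n\gg c_n\log(2+1/c_n)$ once $c_n$ is positive and small enough. As $U_q\le G_q$, we have $U_q\le\min\{1,G_q\}+U_q^2$. Hence, by Minkowski's inequality,
\[
\sum_n\int g_n=\sum_q\phi(q)\int U_q\le T_\infty+\sum_q\phi(q)\|U_q\|_2^2\le T_\infty+O\big(\Gamma(c^{3/4})\big).
\]
The last term is finite by Lemma \ref{lem:lr}(a) with $r=4/3$. So $T_\infty<\infty$ implies \eqref{eq:KS}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
For (a), take $F(t)=\un_{t<1/2}/\sin(\pi t)$ and $\gamma_\pm=1$. For (b), take $F(t)=\un_{t<1/2}\cot(\pi t)$ and $\gamma_\pm=\pm1$. The statement about Lambert series follows by linearity, since $z^n/(1-z^n)=-\frac12+\frac i2\cot(\pi nx)$ for $z=e^{2\pi ix}$.

For (c), let $s=1-\alpha$. By Hurwitz's formula, the functions \eqref{eq:falpha} are non-zero multiples of $\zeta(s,\{x\})\mp\zeta(s,\{-x\})$, and they have mean zero. We may take $F(t)=\zeta(s,t)-\zeta(s,1)$, which is decreasing and equals $t^{-s}+O(1)$ on $(0,1)$.
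\end{proof}

\section{Reduction to two propositions}\label{sec:reduction}

\begin{proposition}[Maximal inequality]\label{prop:maximal}
Let $\eps>0$ and $\Psi\ge1$, and let $\CQ\subset\N$ be finite. For $q\in\CQ$, let $0\le\delta_q(1)\le\dots\le\delta_q(N_0)$, and assume that $\sum_{q\in\CQ}\phi(q)\delta_q(N_0)\le\Psi$. Then
\[
\bigg\|\max_{N\le N_0}\Big|\sum_{q\in\CQ}\big(P_q\un_{(0,\delta_q(N))}-\phi(q)\delta_q(N)\big)\Big|\bigg\|_1\ll_\eps\Psi^{1/2+\eps}.
\]
\end{proposition}

\begin{proposition}[Isolating a singularity]\label{prop:isolate}
Let $s>1/2$ and $K\ge1$, and let $\CE\subseteq[0,1]$ have positive measure. There is $t_0=t_0(s,K,\CE)>0$ with the following property.

Let $u_0>0$, and let $g_1,g_2,\ldots\in\CH(s,K)$, all but finitely many of them zero, satisfy
\begin{equation}\label{eq:isolate-hyp}
\max_qw(g_q;u_0)\le t_0\qquad\text{and}\qquad\sum_q\phi(q)\,w(g_q;u_0)\ge1.
\end{equation}
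Put $X=\sum_qP_qg_q$. Then there are real numbers $u\ge u_0$ and $T$, irrational points $x,y\in\CE$ and a reduced fraction $a/q$ such that:
\begin{enumerate}[label=(\alph*)]
\item $g_q(x-a/q)>u$;
\item each of $X(x)-g_q(x-a/q)$, $X(-x)$, $X(y)$ and $X(-y)$ is within $u/10$ of $T$.
\end{enumerate}
If $s>1$, we may take $T=0$.
\end{proposition}

In both deductions below, we may replace $x$ by $-x$ and divide by a constant, so we assume that $\gamma_+=1\ge|\gamma_-|$.

\begin{proof}[Deduction of Theorem \ref{thm:general} from Propositions \ref{prop:maximal} and \ref{prop:isolate}]
Let $X_N=\sum_qP_qG_{q,N}$. By \eqref{eq:farey}, the $N$-th partial sum of \eqref{eq:general} is
\[
S_N(x)=\gamma_+X_N(x)+\gamma_-X_N(-x)-\sum_{n\le N}m_n.
\]

Assume first that (I) holds. We claim that $X_N-T_N$ converges almost everywhere. Given this, $S_N$ converges almost everywhere if (II) holds, and diverges almost everywhere if it does not. We write
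\begin{equation}\label{eq:split}
X_N(x)-T_N=\sum_qP_q\big(\max\{G_{q,N}-1,0\}\big)(x)+\int_0^1\Delta_N(x,u)\dee u,
\end{equation}
where
\[
\Delta_N(x,u)=\sum_qP_q\un_{\{G_{q,N}>u\}}(x)-\sum_q\phi(q)\,w(G_{q,N};u).
\]
By (I), for almost every $x$ there are only finitely many reduced fractions with $G_q(x-a/q)>1$. For such $x$, the first term on the right of \eqref{eq:split} is non-decreasing in $N$ and bounded, so it converges.

By (I) and \eqref{eq:width}, we have $\sum_q\phi(q)w(G_q;u)\ll u^{-\rho}$ for $0<u\le1$. Both sums in $\Delta_N(x,u)$ are non-decreasing in $N$, and the second is the mean of the first. Hence $\Delta_N(x,u)$ has a finite limit for almost every pair $(x,u)$. Choose $\eps>0$ with $\rho(1/2+\eps)<1$. Applying Proposition \ref{prop:maximal} with $\delta_q(N)=w(G_{q,N};u)$ and letting $N_0\to\infty$, we find that
\[
\int_0^1\int_0^1\sup_N|\Delta_N(x,u)|\dee x\dee u\ll\int_0^1u^{-\rho(1/2+\eps)}\dee u<\infty.
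\]
By Fubini's theorem and dominated convergence, the integral in \eqref{eq:split} converges for almost every $x$. This proves the claim.

Now assume that (I) fails, and suppose that \eqref{eq:general} converges on a set of positive measure. Then there are $A>0$ and a set $\CE\subseteq[0,1]$ of positive measure on which $|S_N|\le A$ for all $N$. Let $u_0=8A$, let $t_0$ be as in Proposition \ref{prop:isolate}, and fix an integer $M\ge1/t_0$. For $N>M$, the functions
\[
g_q(t)=\sum_{M<n\le N:\,q\mid n}F_n(nt)
\]
lie in $\CH(s,K)$ and vanish on $[t_0,\infty)$. By \eqref{eq:width}, we have $\sum_{q>M}\phi(q)w(G_q;u_0)=\infty$. Since $g_q=G_{q,N}$ for $q>M$, the hypothesis \eqref{eq:isolate-hyp} holds for large $N$.

The function $S=S_N-S_M$ equals $X(x)+\gamma_-X(-x)$ plus a constant. At the points supplied by Proposition \ref{prop:isolate}, we therefore have $|S(x)-S(y)|\ge u-4u/10>4A$. This is impossible, because $|S|\le2A$ on $\CE$.
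\end{proof}

\begin{proof}[Deduction of Theorem \ref{thm:complex} from Proposition \ref{prop:isolate}]
We may assume that $1<s'<s$. Let $b_q(N)=\sum_{n\le N:\,q\mid n}c_nn^{-s}$ and $b_q^*=\sup_N|b_q(N)|$. We begin by showing that
\begin{equation}\label{eq:catlin}
\sum_q\phi(q)\sup_{n:\,q\mid n}\frac{\min\{1,|c_n|\}^\rho}{n}<\infty
\end{equation}
if \eqref{eq:criterion-complex} holds, and also if \eqref{eq:series} converges on a set of positive measure.

In the first case, this follows from the bound $|c_n|n^{-s}\le2b_q^*$ for $q\mid n$. In the second case, there are $u_0>0$ and a set $\CE$ of positive measure on which $|c_nf(nx)|\le u_0$ for all $n$. Choose $t_1\in(0,1)$ such that $|f(t)|\ge t^{-s}/2$ on $(0,t_1)$, and let
\[
F(t)=\tfrac12t^{-s}\un_{(0,t_1)}(t),\qquad g_q(t)=\max_{M<n\le N:\,q\mid n}|c_n|F(nt),
\]
an empty maximum being $0$. These functions lie in $\CH(s,1)$. If \eqref{eq:catlin} failed, then \eqref{eq:isolate-hyp} would hold for $M\ge1/t_0$ and $N$ large. Proposition \ref{prop:isolate}(a) would then give $x\in\CE$ and $n$ with $|c_nf(nx)|>u_0$, a contradiction.

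We may thus assume \eqref{eq:catlin}. By Lemma \ref{lem:lr}(b), we have $\sum|c_n|^{1/s'}<\infty$, and in particular $\sum|c_n|<\infty$. Since $\int_0^1\min\{1,|c_n|\|nx\|^{-s'}\}\dee x\ll|c_n|^{1/s'}$, the series $\sum|c_n|\|nx\|^{-s'}$ converges almost everywhere. We are therefore free to change $f$ by $O(\|x\|^{-s'})$, and we take
\[
f(x)=P_1h(x)+\gamma_-P_1h(-x),\qquad h(t)=t^{-s}\un_{t>0}.
\]
Regrouping as in \eqref{eq:farey}, the partial sums of \eqref{eq:series} become
\begin{equation}\label{eq:kubert}
S_N(x)=\sum_qb_q(N)\big(P_qh(x)+\gamma_-P_qh(-x)\big).
\end{equation}

Assume \eqref{eq:criterion-complex}. Since $\int\min\{1,b_q^*h\}\ll(b_q^*)^\rho$, the sum $\sum_qP_q(\min\{1,b_q^*h\})$ is finite almost everywhere, and hence so is $\sum_qb_q^*P_qh$. Each sequence $b_q(N)$ converges. By dominated convergence, \eqref{eq:kubert} converges almost everywhere.

Finally, suppose that \eqref{eq:criterion-complex} fails, but that $|S_N|\le A$ for all $N$ on a set $\CE$ of positive measure, where $A>0$. Take $u_0=3A$ and
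\[
g_q=\beta_qh,\qquad\beta_q=\max_{M<N'\le N}|b_q(N')-b_q(M)|.
\]
As $\beta_q\le\sum_{n>M}|c_n|$, the first part of \eqref{eq:isolate-hyp} holds if $M$ is large. For $q>M$, the number $\beta_q$ increases to $b_q^*$ as $N\to\infty$, so the second part holds if $N$ is large in terms of $M$. Apply Proposition \ref{prop:isolate} with $T=0$. For the resulting $q$, let $N'$ attain the maximum defining $\beta_q$. Separating the fraction $a/q$ from all the others in \eqref{eq:kubert}, we get
\[
|S_{N'}(x)-S_M(x)|\ge g_q(x-a/q)-\big(X(x)-g_q(x-a/q)\big)-X(-x)>\frac{4u}5>2A.
\]
This contradiction completes the proof.
\end{proof}

\section{Proof of Propositions \ref{prop:maximal} and \ref{prop:isolate} assuming Theorem \ref{thm:variance}}\label{sec:props}

\begin{proof}[Proof of Proposition \ref{prop:maximal}]
We use the dyadic method of Rademacher and Menshov. We may assume that $\eps<1$. Extend each $\delta_q$ to a continuous non-decreasing function on $[0,N_0]$ with $\delta_q(0)=0$, and put
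\[
\Delta(\tau)=\sum_{q\in\CQ}\big(P_q\un_{(0,\delta_q(\tau))}-\phi(q)\delta_q(\tau)\big).
\]
Let $R=2^k$ satisfy $\Psi\le R<2\Psi$. Choose $0=\tau_0\le\dots\le\tau_R=N_0$ so that $\sum_q\phi(q)\delta_q(\tau)$ grows by at most $1$ on each interval $[\tau_i,\tau_{i+1}]$. For $\tau$ in this interval, monotonicity gives $\Delta(\tau_i)-1\le\Delta(\tau)\le\Delta(\tau_{i+1})+1$. So it is enough to bound $\max_i|\Delta(\tau_i)|$.

For $0\le h\le k$, let $\CD_h$ be the set of intervals $(j2^h,(j+1)2^h]\subseteq(0,R]$ with $j\in\Z$. If $J=(i,i']\in\CD_h$, then almost everywhere
\[
\Delta(\tau_{i'})-\Delta(\tau_i)=\sum_{q\in\CQ}\big(P_q\un_{I_q}-\phi(q)|I_q|\big),\qquad I_q=\big(\delta_q(\tau_i),\delta_q(\tau_{i'})\big),
\]
and $\sum_q\phi(q)|I_q|\le2^h$. Write this sum as $\Delta_J'+\Delta_J''$, where $\Delta_J'$ contains the $q$ with $|I_q|>\delta_q(N_0)/R^2$. Theorem \ref{thm:variance} with $H=R^2$ and the triangle inequality give, respectively,
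\[
\|\Delta_J'\|_2^2\ll_\eps2^hR^{3\eps}\qquad\text{and}\qquad\|\Delta_J''\|_1\le\frac{2\Psi}{R^2}\le\frac2R.
\]
Each interval $(0,i]$ with $i\le R$ is a disjoint union of at most one interval from each $\CD_h$. Hence
\[
\max_i|\Delta(\tau_i)|\le\sum_{h=0}^k\bigg(\sum_{J\in\CD_h}|\Delta_J'|^2\bigg)^{1/2}+\sum_{h=0}^k\sum_{J\in\CD_h}|\Delta_J''|.
\]
The $L^1$ norm of the right-hand side is $O_\eps((k+1)R^{1/2+3\eps/2})$. The proposition follows on replacing $\eps$ by $\eps/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:isolate}]
Implied constants in this proof depend only on $s$ and $K$. Fix $\eps\in(0,1)$ with $\rho(1+\eps)<2$, and let $\kappa=(2K)^{-\rho}$. We shall choose parameters $\theta\in(0,1/30)$, $\eta\in(0,\theta^\rho)$ and $t_0$, in this order, in terms of $s$, $K$ and $\CE$ only.

Let $\Psi(v)=\sum_q\phi(q)w(g_q;v)$. We have $\Psi(u_0)\ge1$, and $\Psi(v)\to0$ as $v\to\infty$. Let $u$ be the first of the numbers $2u_0,4u_0,\ldots$ with $\Psi(u)\le\eta$. Then $\Psi(u)\ge\kappa\eta$ by \eqref{eq:width}. After dividing all the $g_q$ by $u$, we may assume that $u=1$. Writing $w_q(v)=w(g_q;v)$, we now have
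\begin{equation}\label{eq:normalised}
w_q(1)\le t_0,\qquad\Psi(1)\ge\kappa\eta,\qquad\Psi(v)\ll\eta v^{-\rho}\quad(0<v\le1).
\end{equation}
Consider the three functions
\[
Y=\sum_qP_q\big(\min\{g_q,\theta\}\big),\qquad Z=\sum_qP_q\un_{[-w_q(\theta),w_q(\theta)]},\qquad Z_1=\sum_qP_q\un_{(0,w_q(1))}.
\]

\medskip
\noindent\emph{Step 1: the exceptional sets.} Let $T=\int_0^1Y=\int_0^\theta\Psi(v)\dee v$, which is finite by Definition \ref{dfn:H}. Since $Y=\int_0^\theta\sum_qP_q\un_{\{g_q>v\}}\dee v$, Minkowski's inequality and Theorem \ref{thm:variance} with $H=1$ give
\[
\|Y-T\|_2\ll\int_0^\theta\big(\Psi(v)^{1/2}+\Psi(v)^{(1+\eps)/2}\big)\dee v\ll\eta^{1/2}\theta^{1-\rho(1+\eps)/2}.
\]
Let $\CB$ be the set of $x\in[0,1]$ for which $|Y(x)-T|$ or $|Y(-x)-T|$ exceeds $1/30$. By Chebyshev's inequality, $\lambda(\CB)\ll\eta\theta^{2-\rho(1+\eps)}$.

The mean of $Z$ is $2\Psi(\theta)\ll\eta\theta^{-\rho}\le1$. The leading term in Theorem \ref{thm:variance} has coefficient exactly $1$, so that theorem also gives
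\[
\int_0^1Z(Z-1)\le4\Psi(\theta)^2+O\big(\Psi(\theta)^{1+\eps}\big)\ll(\eta\theta^{-\rho})^{1+\eps}.
\]
Taking first $\theta$ and then $\eta$ small enough, we can thus ensure that
\begin{equation}\label{eq:choices}
\lambda(\CB)+\int_0^1Z(Z-1)\le\frac{\kappa\eta\lambda(\CE)}8\qquad\text{and}\qquad\lambda(\CB)+\int_0^1Z<\lambda(\CE).
\end{equation}
If $s>1$, then $T\ll\eta$ by \eqref{eq:normalised}, and we also arrange that $T\le1/30$.

\medskip
\noindent\emph{Step 2: the point $y$.} By the second inequality in \eqref{eq:choices}, there is an irrational $y\in\CE\setminus\CB$ with $Z(y)=0$. No term of $X(\pm y)$ exceeds $\theta$, so $X(\pm y)=Y(\pm y)$.

\medskip
\noindent\emph{Step 3: the point $x$.} Choose a finite union of intervals $\CE'\subseteq[0,1]$ whose symmetric difference with $\CE$ has measure at most $\kappa\eta\lambda(\CE)/8$. In particular, $\lambda(\CE')\ge7\lambda(\CE)/8$. The reduced fractions with denominator $q$ have discrepancy tending to $0$ as $q\to\infty$. So there is $Q_0$ such that, for every $q>Q_0$ and every $t\in\R$, at least $\lambda(\CE)\phi(q)/2$ reduced classes $a$ modulo $q$ satisfy $\{a/q+t\}\in\CE'$. We take $t_0=\kappa\eta/(4Q_0^2)$. Integrating over $0<t<w_q(1)$ and using \eqref{eq:normalised}, we get
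\[
\int_{\CE'}Z_1\ge\frac{\lambda(\CE)}2\big(\Psi(1)-Q_0^2t_0\big)\ge\frac{3\kappa\eta\lambda(\CE)}8.
\]
On the other hand, $Z_1\le Z$ and both functions are integer-valued, so
\[
Z_1\le\un_{\{Z_1=Z=1\}}+Z(Z-1).
\]
By \eqref{eq:choices} and the choice of $\CE'$, the points of $\CE\setminus\CB$ with $Z_1=Z=1$ form a set of measure at least $\kappa\eta\lambda(\CE)/8$. Let $x$ be an irrational point of this set, and let $a/q$ be the fraction counted by $Z_1(x)$. Then $g_q(x-a/q)>1$, which is (a). Since $Z(x)=1$, every other term of $X(x)$ and every term of $X(-x)$ is at most $\theta$. Hence
\[
X(x)-g_q(x-a/q)=Y(x)-\theta\qquad\text{and}\qquad X(-x)=Y(-x).
\]

As $x,y\notin\CB$, the four numbers in (b) are within $2/30$ of $T$. If $s>1$, they are also within $1/10$ of $0$. This proves the proposition.
\end{proof}

\section{Overlap estimates}\label{sec:overlap}

From now on we work in the setting of Theorem \ref{thm:variance}. For $q,r\in\CQ$, let
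\[
\mu_q=\phi(q)|I_q|,\qquad C(q,r)=\int_0^1P_q\un_{I_q}\cdot P_r\un_{I_r},\qquad D(q,r)=H\lcm(q,r)\max\{|I_q|,|I_r|\}.
\]
As in \cite{KMY}, for $z\ge1$ we define
\[
L_z(q,r)=\sum_{\substack{p\mid qr/\gcd(q,r)^2\\ p>z}}\frac1p,\qquad\omega_z(q,r)=\sum_{\substack{p\mid qr/\gcd(q,r)^2\\ p\le z}}1.
\]
The next lemma is a version of \cite[Lemma 5.1]{KMY} for intervals in general position. The underlying count goes back to Pollington and Vaughan \cite{PV} and to \cite{ABH}, and part (a) is essentially the inequality of Hausman and Shapiro \cite{HS}.

\begin{lemma}\label{lem:overlap}
Let $q,r\in\CQ$, $D=D(q,r)$ and $z\ge2$.
\begin{enumerate}[label=(\alph*)]
\item We have $C(q,q)\le\mu_q+\mu_q^2$.
\item If $q\ne r$ and $D<1/2$, then $C(q,r)=0$.
\item If $q\ne r$ and $D\ge1/2$, then
\begin{equation}\label{eq:overlap-fine}
C(q,r)\le\mu_q\mu_r\,e^{2L_z(q,r)}\bigg(1+O\bigg(\frac{H\,2^{\omega_z(q,r)}(\log z)\log(4D)}D\bigg)\bigg),
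\end{equation}
and also
\begin{equation}\label{eq:overlap-crude}
C(q,r)\ll H\mu_q\mu_r\,e^{2L_z(q,r)}\log z.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $0<|I_q|\le|I_r|$. Let $\Lambda=\lcm(q,r)$ and $W(y)=\int_{I_q}\un_{I_r}(t+y)\dee t$. Unfolding the integral gives
\[
C(q,r)=\sum_{b\in\Z}R(b)\,W(b/\Lambda),
\]
where $R(b)$ is the number of ways to write $b=\xi-\xi'$ in $\Z/\Lambda\Z$ with $\xi$ of order $q$ and $\xi'$ of order $r$.

By the Chinese remainder theorem, $R(b)$ is a product of local factors. Let $p^e$ and $p^{e'}$ be the exact powers of $p$ dividing $q$ and $r$. If $e\ne e'$, the factor is $\phi(p^{\min\{e,e'\}})\un_{p\nmid b}$. If $e=e'\ge1$, it is $p^{e-1}(p-2+\un_{p\mid b})$. Let $n$ be the product of the primes of the first kind, and $\ell$ the product of those of the second kind. Then
\[
R(b)=\frac{\phi(q)\phi(r)}\Lambda\cdot\frac n{\phi(n)}\,\un_{\gcd(b,n)=1}\prod_{p\mid\ell}\bigg(1-\frac1{(p-1)^2}+\frac{p\,\un_{p\mid b}}{(p-1)^2}\bigg).
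\]
The product expands as $\sum_{j\mid\ell}\pi_j\,j\,\un_{j\mid b}$, where $0\le\pi_j\le\phi(j)^{-2}$ and $\sum_{j\mid\ell}\pi_j=1$. Since $\gcd(\ell,n)=1$, it follows that
\begin{equation}\label{eq:overlap-exact}
C(q,r)=\frac{\phi(q)\phi(r)}\Lambda\cdot\frac n{\phi(n)}\sum_{j\mid\ell}\pi_j\,j\sum_{\substack{k\in\Z\\ \gcd(k,n)=1}}W\Big(\frac{jk}\Lambda\Big).
\end{equation}

If $q=r$, then $n=1$ and $W(y)=\max\{|I_q|-|y|,0\}$. The terms with $k=0$ contribute $R(0)W(0)=\mu_q$. As $W$ is non-increasing in $|y|$, we have $\sum_{k\ne0}W(jk/\Lambda)\le\Lambda|I_q|^2/j$, so the other terms contribute at most $\mu_q^2$. This proves (a).

If $q\ne r$, then $n>1$, so $k\ne0$ in \eqref{eq:overlap-exact}. Moreover, $W(y)=0$ for $|y|>2H|I_r|=2D/\Lambda$. Only the terms with $j\le2D$ can therefore contribute, which proves (b).

For (c), the sum over $k$ in \eqref{eq:overlap-exact} equals
\[
\int_{I_q}\#\big\{k\in\Z:\gcd(k,n)=1,\ t+jk/\Lambda\in I_r\big\}\dee t.
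\]
Here $k$ ranges over an interval of length $\Lambda|I_r|/j$. If $d$ is a divisor of $n$ with $\nu$ prime factors, Legendre's sieve bounds the integrand by $\phi(d)\Lambda|I_r|/(dj)+2^\nu$. Since $\Lambda|I_r|=D/H$ and $\sum_{j\le2D}j/\phi(j)^2\ll\log(4D)$, we obtain
\[
C(q,r)\le\mu_q\mu_r\,\frac n{\phi(n)}\bigg(\frac{\phi(d)}d+O\bigg(\frac{H\,2^\nu\log(4D)}D\bigg)\bigg).
\]
Finally, $\prod_{p\mid n,\,p>z}(1-1/p)^{-1}\le e^{2L_z(q,r)}$, and so $n/\phi(n)\ll e^{2L_z(q,r)}\log z$ by Mertens' theorem. The choice $d=\prod_{p\mid n,\,p\le z}p$ now gives \eqref{eq:overlap-fine}, and the choice $d=1$ gives \eqref{eq:overlap-crude}.
\end{proof}

\section{Proof of Theorem \ref{thm:variance}}\label{sec:variance}

We use the following bilinear estimates. They are Propositions 7.1--7.3 of \cite{KMY}, with the parameter $C$ there equal to $1$, and they require no upper bound on $\psi$.

\begin{lemma}[Koukoulopoulos--Maynard--Yang]\label{lem:KMY}
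Let $\eps\in(0,1)$ and $\kappa>0$, and let $y,z,\sigma\ge1$. Let $\psi:\N\to[0,\infty)$ have finite support, and put $\Phi=\sum_q\psi(q)\phi(q)/q$. For a set $\CA$ of pairs, let $\Sigma(\CA)$ be the sum of
\[
\frac{\psi(q)\phi(q)}q\cdot\frac{\psi(r)\phi(r)}r
\]
over the $(q,r)\in\CA$ with $\max\{r\psi(q),q\psi(r)\}\le y\gcd(q,r)$. Then
\begin{align*}
\Sigma(\N^2)&\ll_\eps y^{1-\eps}\Phi^{1+\eps},\\
\Sigma\big(\{L_z\ge1/\sigma\}\big)&\ll_\eps e^{-z/\sigma}y^{1-\eps}\Phi^{1+\eps},\\
\Sigma\big(\{\omega_z\ge\kappa\log z\}\big)&\ll_{\eps,\kappa}z^{-1}y^{1-\eps}\Phi^{1+\eps}.
\end{align*}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:variance}]
Let $V=H^\eps\Psi^{1+\eps}$. The quantity to be bounded is $\sum_{q,r}(C(q,r)-\mu_q\mu_r)$. By Lemma \ref{lem:overlap}, the diagonal contributes at most $\Psi$, and the off-diagonal pairs with $D(q,r)<1/2$ contribute at most $0$. We must bound the contribution of the remaining pairs from above by $O_\eps(V)$.

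We apply Lemma \ref{lem:KMY} with $\kappa=\eps/8$, taking $\psi(q)=Hq|I_q|$ on $\CQ$ and $\psi=0$ elsewhere. Then $\psi(q)\phi(q)/q=H\mu_q$ and $\Phi=H\Psi$, and the size condition becomes $D(q,r)\le y$. The first estimate thus reads
\begin{equation}\label{eq:bilinear}
\sum_{D(q,r)\le y}H\mu_q\mu_r\ll_\eps y^{1-\eps}V.
\end{equation}
The other two save a factor $e^{-z/\sigma}$ or $z^{-1}$ when this sum is restricted accordingly.

Put $z_i=4^{i+1}$. For each remaining pair $(q,r)$, let $i\ge0$ be the integer with $2^{i-1}\le D(q,r)<2^i$. We distinguish three types of pairs.

\medskip
\noindent\emph{Type 1: $L_{z_i}(q,r)<2^{-i}$ and $\omega_{z_i}(q,r)<\kappa\log z_i$.} Here $2^{\omega_{z_i}(q,r)}\ll2^{\eps i/4}$, so \eqref{eq:overlap-fine} with $z=z_i$ gives
\[
C(q,r)\le\mu_q\mu_r+O_\eps\big(2^{-(1-\eps/2)i}H\mu_q\mu_r\big).
\]
By \eqref{eq:bilinear} with $y=2^i$, the error terms add up to $O_\eps(\sum_{i\ge0}2^{-\eps i/2}V)=O_\eps(V)$.

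\medskip
\noindent\emph{Type 2: $L_{z_i}(q,r)<1$, but the pair is not of Type 1.} By \eqref{eq:overlap-crude}, we have $C(q,r)\ll(i+1)H\mu_q\mu_r$. We use the last two estimates of Lemma \ref{lem:KMY} with $y=\sigma=2^i$ and $z=z_i$. The sum of $C(q,r)$ over these pairs is then
\[
\ll_\eps\sum_{i\ge0}(i+1)\big(e^{-2^i}+4^{-i}\big)2^iV\ll V.
\]

\medskip
\noindent\emph{Type 3: $L_{z_i}(q,r)\ge1$.} Let $k\ge i$ be the largest integer with $L_{z_k}(q,r)\ge1$. Then $D(q,r)<2^k$, and \eqref{eq:overlap-crude} with $z=z_{k+1}$ gives $C(q,r)\ll(k+1)H\mu_q\mu_r$. We group these pairs by $k$ and use the second estimate of Lemma \ref{lem:KMY} with $y=2^k$, $z=z_k$ and $\sigma=1$. The sum of $C(q,r)$ over these pairs is
\[
\ll_\eps\sum_{k\ge0}(k+1)e^{-z_k}2^kV\ll V.
\]
Adding the three contributions completes the proof.
\end{proof}

\section{Optimality of the hypotheses in Theorem \ref{thm:main}}\label{sec:optimal}

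We first show that the range $s>1/2$ cannot be enlarged.

\begin{proposition}
Let $0<s\le1/2$ and $f(x)=\{x\}^{-s}-1/(1-s)$. There are $c_n\ge0$ with $\FS_s(c)<\infty$ such that \eqref{eq:series} diverges almost everywhere.
\end{proposition}

\begin{proof}
Let $d_k=k^{-1/2}$ if $s<1/2$, and $d_k=k^{-1/2}/\log(k+1)$ if $s=1/2$. Then $\sum d_k^\rho<\infty$. Put $n_k=2^{k^2}$ and $c_{n_k}=d_k$, and let $c_n=0$ for all other $n$. If $k$ is the first index with $q\mid n_k$, then $\sum_{n:\,q\mid n}c_nn^{-s}\ll_sd_kn_k^{-s}$. Hence
\[
\FS_s(c)\ll_s\sum_k\frac{d_k^\rho}{n_k}\sum_{q:\,q\mid n_k}\phi(q)=\sum_kd_k^\rho<\infty.
\]

Let $\xi_k(x)=2^{-2k-1}\lceil2^{2k+1}\{n_kx\}\rceil$. These functions depend on disjoint blocks of binary digits of $x$, so they are independent on $[0,1]$. For almost every $x$ we have $\{n_kx\}\ge k^{-2}$ for all large $k$, and then $\{n_kx\}^{-s}-\xi_k(x)^{-s}\ll k^34^{-k}$. So it suffices to show that $\sum_kd_k(\xi_k^{-s}-1/(1-s))$ diverges almost everywhere. For large $k$, the $k$-th term of this series, truncated at $1$, has variance $\asymp_s1/k$ if $s<1/2$ and $\asymp1/(k\log k)$ if $s=1/2$. The claim follows from Kolmogorov's three-series theorem.
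\end{proof}

Finally, we show that \eqref{eq:criterion} cannot be replaced by the criterion for independent terms. The construction is modelled on the example of Duffin and Schaeffer \cite{DS}.

\begin{proposition}
Condition \eqref{eq:criterion} is strictly stronger than $\sum c_n^\rho<\infty$ if $s<1$, and strictly weaker if $s>1$.
\end{proposition}

\begin{proof}
We have $\sum_q\phi(q)\sum_{n:\,q\mid n}(c_nn^{-s})^\rho=\sum c_n^\rho$. Thus $\FS_s(c)\ge\sum c_n^\rho$ if $\rho>1$, and the reverse inequality holds if $\rho<1$.

Now let $N=\prod_{p\le z}p$, and let $c_n=(n/N)^s$ for $n\mid N$ and $c_n=0$ otherwise. Then
\[
\sum_nc_n^\rho=\prod_{p\le z}\Big(1+\frac1p\Big)\qquad\text{and}\qquad\FS_s(c)=\prod_{p\le z}\Big(1+\frac{2^\rho-1}p\Big).
\]
For $\rho\ne1$, the ratio of the larger of these quantities to the smaller tends to infinity with $z$. Both are homogeneous of degree $\rho$ in $c$. So for each $k$ there is a sequence $c^{(k)}$ for which the smaller quantity equals $2^{-k}$ and the larger is at least $k$.

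Let $c=\sum_kc^{(k)}$. The larger quantity is infinite for $c$, by monotonicity. The smaller one is finite, by Minkowski's inequality in $\ell^\rho$ if $\rho>1$, and by the subadditivity of $\FS_s$ if $\rho<1$.
\end{proof}

\end{document}
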